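\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\VV{\mathcal V}
\newcommand\CC{\mathcal C}
\newcommand\lr{\longleftrightarrow}
\newcommand\us{u_{\#}}
\newcommand\ue{u_{\mathrm{exp}}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Var{\operatorname{Var}}

\begin{document}
\title{Exponential decay in the vacant set of Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
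\maketitle

\begin{abstract}
We study the complement of a Poisson collection of bi-infinite cylinders in $\RR^d$, $d\geq3$. Its correlations decay polynomially, and it has a percolation phase transition in the intensity $u$ of the cylinders. In the lattice analogue, Bernoulli line percolation, the one-arm probability decays only polynomially in a part of the sub-critical phase. We prove that for Poisson cylinders it decays exponentially at every intensity above the threshold $\us$ for the finiteness of the expected cluster size. This threshold is finite. Below it, the one-arm probability at distance $n$ is not even $O(1/n)$.

We also show that $u>\us$ if and only if the probability of crossing an annulus decays at least as some power of its radius. For such $u$, the cluster size has a stretched exponential tail with exponent $(d-1)/d$. We do not prove that $\us$ equals the percolation threshold.
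\end{abstract}

\section{Introduction}

Let $d\geq3$ and let $\LL$ be the space of affine lines in $\RR^d$. We equip it with the isometry invariant measure
\[
\mu(\cdot)=\int_{S^{d-1}}\sigma(\mathrm de)\int_{e^\perp}\mathrm dz\;1_{\{z+\RR e\,\in\,\cdot\}},
\]
where $\sigma$ is the uniform probability measure on the unit sphere. For $u>0$, let $\omega$ be, under $\PP_u$, a Poisson point process on $\LL$ with intensity $u\mu$. Removing the cylinder of radius one around each line of $\omega$ leaves the vacant set
\[
\VV=\{x\in\RR^d~:~\dist(x,\ell)>1\text{ for all }\ell\in\omega\}.
\]
We write $A\lr B$ if a continuous path in $\VV$ joins $A$ to $B$. We denote by $\CC$ the connected component of $0$ in $\VV$ (empty if $0\notin\VV$), and by $|\CC|$ its volume.

\medskip

The percolation of $\VV$ was first studied by Tykesson and Windisch \cite{TW}. They proved that the threshold
\[
u_*=\inf\{u>0~:~\PP_u[\CC\text{ is unbounded}]=0\}
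\]
is finite for $d\geq3$ and positive for $d\geq4$. Positivity for $d=3$ is due to Hil\'ario, Sidoravicius and Teixeira \cite{HST}. The model is strongly dependent: the covariance of $\{x\in\VV\}$ and $\{y\in\VV\}$ is of order $|x-y|^{1-d}$, and a small piece of a cylinder determines all of it. Alves and Teixeira \cite{AT} obtained a decoupling inequality with sprinkling for very distant boxes, and applied it to the vacant set at small intensity. Connections by polygonal paths with a fixed number of segments were studied by Mu and Sapozhnikov \cite{MS}.

This paper concerns the rate of decay, for $u>u_*$, of the one-arm probability
\[
\PP_u[0\lr\partial B(0,n)],
\]
where $B(x,r)$ is the closed Euclidean ball. Related models suggest two different answers.
\begin{itemize}\itemsep0pt
\item In Bernoulli percolation, the decay is exponential when the expected cluster size is finite \cite{Ham}, and in fact in the whole sub-critical phase \cite{Men,AB}. It is exponential or nearly so for the vacant set of random interlacements \cite{SS,PT,DGRST}.
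\item In Bernoulli line percolation, where lines parallel to the coordinate axes are removed from $\ZZ^d$, Hil\'ario and Sidoravicius \cite{HS} found a transition from exponential to polynomial decay inside the sub-critical phase.
\end{itemize}
For Poisson cylinders, the renormalization of \cite{TW} gives polynomial bounds for large $u$. We know of no exponential upper bound in the literature, at any intensity. Our main result gives one, and identifies the threshold above which it holds. Define
\[
\us=\inf\{u>0~:~\EE_u|\CC|<\infty\}.
\]

\begin{thm}\label{thm:main}
For $d\geq3$, $u_*\leq\us<\infty$. For every $u>\us$, there exists $c(d,u)>0$ such that for all $n\geq1$,
\[
e^{-C(d)un}\leq\PP_u[0\lr\partial B(0,n)]\leq e^{-c(d,u)n}.
\]
For large $u$, one can take $c(d,u)=c(d)\,u$.
\end{thm}

Exponential decay clearly fails for $u<\us$. The classical proof of such a statement in Bernoulli percolation restarts the exploration of the cluster from the boundary of a box. This is not available here, since exploring the cluster reveals information about entire lines. Our argument is different, and it needs less than a finite expected cluster size.

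\begin{thm}\label{thm:gap}
Let $d\geq3$.
\begin{itemize}\itemsep0pt
\item[a)] If $\PP_u[0\lr\partial B(0,n)]\leq n^{-1+o(1)}$ as $n\to\infty$, then $u\geq\us$.
\item[b)] For $u<\us$,
\[
\limsup_{n\to\infty}\frac{\log\PP_u[0\lr\partial B(0,n)]}{\log n}\geq-\frac u{\us}.
\]
\item[c)] For all $n\geq1$, $\PP_{\us}[0\lr\partial B(0,n)]\geq c(d)\,n^{-2d}$.
\end{itemize}
\end{thm}

In particular, a power law with exponent larger than one can occur at no intensity other than $\us$.

For strongly correlated models, a second customary way to delimit the sub-critical regime uses crossings of annuli, see \cite{SS}. The next theorem shows that it leads to the same threshold.

\begin{thm}\label{thm:annulus}
For $d\geq3$, $u>\us$ if and only if there exists $\epsilon>0$ such that for all large $r$,
\begin{equation}\label{eq:annulus}
\PP_u[B(0,r)\lr\partial B(0,2r)]\leq r^{-\epsilon}.
\end{equation}
\end{thm}

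The difficulty is that $\epsilon$ can be small. Two balls of radius $r$ are hit by many common lines unless they are at distance of order $r^2$ or more, and the bound $r^{-\epsilon}$ does not compensate for the entropy of such long steps.

Although the long range dependence does not change the order of decay for the radius of $\CC$, it does change it for the volume.

\begin{thm}\label{thm:volume}
For $d\geq3$ and $u>\us$, there exist $c(d,u)>0$ and $C(d,u)<\infty$ such that for all large $k$,
\[
\exp\left\{-Ck^{\frac{d-1}d}\right\}\leq\PP_u[|\CC|\geq k]\leq\exp\left\{-c\,k^{\frac{d-1}d}(\log k)^{4-2d}\right\}.
\]
\end{thm}

We believe that $\us=u_*$, so that these results cover all $u>u_*$. Our method does not give this, see Remark~\ref{rem:limit}.

The proof of Theorem~\ref{thm:gap}~a) has three steps. First, after a small increase of the intensity, clusters of radius $n$ have volume at most $n^{1+o(1)}$ with overwhelming probability. For this we use the OSSS inequality \cite{OSSS}, which was applied to sharpness of phase transitions in \cite{DRT}, together with a ghost field, as in Hutchcroft \cite{Hut}. Second, a further increase of the intensity reduces this volume by a power of $n$, after which it is too small to span distance $n$. Third, a finite size criterion turns the resulting super-polynomial decay into exponential decay.

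\bigskip

{\it Outline of the paper.}
Section~\ref{sec:prelim} fixes the notation and collects the inequalities for Poisson processes that we need. The finite size criterion is proved in Section~\ref{sec:criterion}. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:gap}. Theorems~\ref{thm:annulus} and \ref{thm:volume} are proved in Sections~\ref{sec:annulus} and \ref{sec:volume}. The last section lists some questions.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}

For a compact set $K\subset\RR^d$, let $\LL(K)$ be the set of lines at distance at most one from $K$. The restriction of $\omega$ to $\LL(K)$ determines $\VV\cap K$. We say that an event is \emph{local in $K$} if it depends only on this restriction, and \emph{decreasing} if it is preserved by the deletion of lines. We write ``$A\lr B$ in $K$'' if a path in $\VV\cap K$ joins $A$ to $B$.

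For $z\in\ZZ^d$ and $r\geq d$, let
\[
Q_z=z+[-\tfrac12,\tfrac12]^d,\qquad A(z,r)=\{Q_z\lr\partial B(z,r)\},\qquad\theta_r(u)=\PP_u[A(0,r)].
\]
The event $A(z,r)$ is decreasing and local in $B(z,r)$, and $\theta_r(u)$ is non-increasing in $r$ and in $u$. Decreasing events are positively correlated (the Harris inequality, \cite[Chapter~20]{LP}), so
\begin{equation}\label{eq:point}
\PP_u[Q_0\subset\VV]\cdot\theta_n(u)\leq\PP_u[0\lr\partial B(0,n)]\leq\theta_n(u).
\end{equation}
We may therefore work with $\theta_n$.

The positive constants $c,C$ may change from line to line. They depend only on $d$ unless stated otherwise.

\subsection{Events in distant balls}

For $r\geq1$ and $x\neq y$,
\begin{equation}\label{eq:lines}
\mu\big(\LL(B(x,r))\big)\leq Cr^{d-1},\qquad
\mu\big(\LL(B(x,r))\cap\LL(B(y,r))\big)\leq C\left(\frac{r^2}{|x-y|}\right)^{d-1},
\end{equation}
see also \cite{TW}. Indeed, for a fixed direction $e$, the line $z+\RR e$ belongs to $\LL(B(x,r))$ when $z$ lies in a ball of radius $r+1$ in $e^\perp$. If it also belongs to $\LL(B(y,r))$, then the sine of the angle between $e$ and $x-y$ is at most $2(r+1)/|x-y|$. Such directions have $\sigma$-measure at most $C(r/|x-y|)^{d-1}$.

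\begin{lem}\label{lem:decoupling}
Let $r\geq1$, let $x_1,\dots,x_k$ be distinct points, and let $E_i$ be a decreasing event which is local in $B(x_i,r)$.
\begin{itemize}\itemsep0pt
\item[a)] We have
\[
\PP_u\Big[\bigcap_iE_i\Big]\leq\exp\Big\{Cu\sum_{i\neq j}\Big(\frac{r^2}{|x_i-x_j|}\Big)^{d-1}\Big\}\cdot\prod_i\PP_u[E_i].
\]
\item[b)] If no line belongs to three of the sets $\LL(B(x_i,r))$, then $\PP_u[\bigcap_iE_i]\leq\prod_i\PP_u[E_i]^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\LL_i=\LL(B(x_i,r))$.

a) Let $S_i=\LL_i\cap\bigcup_{j\neq i}\LL_j$, and let $E_i'$ be the event that the restriction of $\omega$ to $\LL_i\setminus S_i$ belongs to $E_i$. Then $E_i\subset E_i'$, and the events $E_i'$ are independent. If $E_i'$ occurs and $\omega$ has no line in $S_i$, then $E_i$ occurs. Thus $\PP_u[E_i']\leq e^{u\mu(S_i)}\PP_u[E_i]$, and we conclude by \eqref{eq:lines}.

b) Finner's inequality \cite{Fin} gives $\EE\prod_if_i\leq\prod_i(\EE f_i^2)^{1/2}$ for non-negative functions of independent variables, provided that each variable enters at most two of the functions. We apply it to $f_i=1_{E_i}$. The variables are the restrictions of $\omega$ to the atoms of the partition generated by $\LL_1,\dots,\LL_k$.
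\end{proof}

\subsection{Changing the intensity}

Let $f$ be a bounded function of the restriction of $\omega$ to a set $S\subset\LL$ of finite measure, and let $D_\ell f=f(\omega\cup\{\ell\})-f(\omega)$. We use the Poincar\'e inequality and the Margulis--Russo formula, see \cite[Chapters~18 and 19]{LP}:
\begin{equation}\label{eq:poisson}
\Var_u(f)\leq u\int_S\EE_u[(D_\ell f)^2]\,\mu(\mathrm d\ell),\qquad
\frac{\mathrm d}{\mathrm du}\EE_u[f]=\int_S\EE_u[D_\ell f]\,\mu(\mathrm d\ell).
\end{equation}
In particular, $\theta_r(u)$ is continuous in $u$.

The first lemma is the Poisson form of a classical inequality for product measures.

\begin{lem}\label{lem:power}
Let $E$ be a decreasing event which is local in a compact set $K$. For $\lambda\geq1$,
\[
\PP_{\lambda u}[E]\leq\PP_u[E]^\lambda.
\]
\end{lem}

\begin{proof}
Take $U>\lambda u$ and a Poisson process $\omega_U$ on $\LL(K)$ with intensity $U\mu$. Delete each of its lines independently with probability $p$. Let $h(p)$ be the conditional probability, given $\omega_U$, that the remaining configuration belongs to $E$. Then $\EE[h(1-v/U)]=\PP_v[E]$ for $0<v<U$.

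Given $\omega_U$, we are dealing with an increasing event of finitely many independent Bernoulli$(p)$ variables. For such events $h(p^\lambda)\leq h(p)^\lambda$, see \cite[Theorem~2.38]{Gri}. Since $1-\lambda u/U\leq(1-u/U)^\lambda$,
\[
\PP_{\lambda u}[E]\leq\EE\big[h(1-u/U)^\lambda\big].
\]
Adding a line to $\omega_U$ changes $h(1-u/U)$ by at most $u/U$. By \eqref{eq:poisson}, the variance of $h(1-u/U)$ is at most $u^2\mu(\LL(K))/U$. Hence the right-hand side converges to $\PP_u[E]^\lambda$ as $U\to\infty$.
\end{proof}

The second lemma is the two-function inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}; see \cite{LPY} for general versions on the Poisson space. We recall the short argument in the form that we need.

\begin{lem}\label{lem:osss}
Partition $\LL(K)$ into finitely many measurable cells, and let $G$ be a random variable independent of $\omega$. Consider an algorithm which knows $G$ and reveals the restrictions of $\omega$ to distinct cells one by one. At each step it uses the information obtained so far to choose the next cell or to stop. Suppose that it determines an event $F$ of $(G,\omega)$, and that under $\PP_u$ every cell is revealed with probability at most $\delta$. Then, for every decreasing event $E$ which is local in $K$,
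\[
\PP_u[E\cap F]-\PP_u[E]\PP_u[F]\leq-2u\delta\,\frac{\mathrm d}{\mathrm du}\PP_u[E].
\]
\end{lem}

\begin{proof}
Let $i_1,\dots,i_\tau$ be the revealed cells, and let $\omega'$ be an independent copy of $\omega$. For $0\leq t\leq\tau$, let $\omega^t$ agree with $\omega$ on $i_{t+1},\dots,i_\tau$ and with $\omega'$ elsewhere. The pair $(G,\omega^0)$ has the law of $(G,\omega)$ and produces the same run of the algorithm, while $\omega^\tau=\omega'$. Therefore the left-hand side equals
\[
\EE\big[1_F(G,\omega)\,(1_E(\omega^0)-1_E(\omega^\tau))\big]\leq\sum_{t\geq1}\PP\big[t\leq\tau,\ 1_E(\omega^{t-1})\neq1_E(\omega^t)\big].
\]
Condition on $G$ and on the first $t-1$ steps. This determines whether $t\leq\tau$ and, if so, the cell $i_t$. Then $\omega^{t-1}$ has law $\PP_u$, and $\omega^t$ is obtained from it by resampling the cell $i_t$. So the sum is at most $\delta\sum_iI_i$, where $I_i$ is the probability that resampling cell $i$ changes $1_E$.

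Now $I_i$ is twice the expected conditional variance of $1_E$ given the other cells. We apply the Poincar\'e inequality in each cell and use $(D_\ell1_E)^2=-D_\ell1_E$. By \eqref{eq:poisson}, $\sum_iI_i\leq-2u\frac{\mathrm d}{\mathrm du}\PP_u[E]$.
\end{proof}

\section{A finite size criterion}\label{sec:criterion}

In this section we show that a small enough value of $\theta_r$ at one scale implies exponential decay. We embed a binary tree in a long path, as in \cite{Rath}. To obtain a number of leaves proportional to the distance travelled, we let the ratio of successive scales tend to two, an idea taken from \cite{GRS}.

\begin{prop}\label{prop:criterion}
There exists $C_1=C_1(d)$ such that for $u>0$, $r\geq d$, $L\geq4r$, integer $k\geq0$ and $n\geq2^{k+2}L$,
\[
\theta_n(u)\leq\Big(C_1L^d\exp\big\{C_1u\,(r^2/L)^{d-1}\big\}\,\theta_r(u)\Big)^{2^k}.
\]
\end{prop}

\begin{proof}
Let $L_0=L$ and $L_{j+1}=(2+(j+1)^{-2})L_j$, so that $2^jL\leq L_j\leq3\cdot2^jL$. A \emph{$j$-path} is a path which starts at some point $x$, stays in $B(x,L_j)$, and ends on $\partial B(x,L_j)$.

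A $(j+1)$-path from $x$ to $y$ has two children. The first is the path stopped when it hits $\partial B(x,L_j)$. The second is the reversed path stopped when it hits $\partial B(y,L_j)$. They are $j$-paths contained in their parent, and the distance between them is at least
\begin{equation}\label{eq:gap}
L_{j+1}-2L_j\geq2^j(j+1)^{-2}L\geq2\sqrt d.
\end{equation}
By iteration, a $k$-path started in $Q_0$ gives a binary tree of paths whose $2^k$ leaves are $0$-paths. Choose $z_i\in\ZZ^d$ so that the $i$th leaf starts in $Q_{z_i}$. Let $\mathcal Z$ be the set of all tuples $(z_1,\dots,z_{2^k})$ which arise in this way from some $k$-path started in $Q_0$, vacant or not. On $A(0,n)$ there is a vacant $k$-path started in $Q_0$, and hence
\begin{equation}\label{eq:cover}
A(0,n)\subset\bigcup_{(z_i)\in\mathcal Z}\ \bigcap_iA(z_i,r).
\end{equation}

We first count the tuples. Label each $j$-path of the tree by a point of $L_j\ZZ^d$ nearest to its starting point. The root has label $0$. A $j$-path starts within distance $L_{j+1}\leq3L_j$ of the start of its parent, so its label has at most $C$ possible values given the label of the parent. Given the label of the $i$th leaf, $z_i$ has at most $CL^d$ possible values. Thus $\#\mathcal Z\leq(CL^d)^{2^k}$.

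Next, fix a tuple in $\mathcal Z$ and a leaf $i$. There are $2^j$ leaves $i'$ whose last common ancestor with $i$ is a $(j+1)$-path. For each of them, $|z_i-z_{i'}|\geq2^{j-1}(j+1)^{-2}L$ by \eqref{eq:gap}. Since $d\geq3$,
\[
\sum_{i'\neq i}|z_i-z_{i'}|^{1-d}\leq\sum_{j\geq0}2^j\big(2^{j-1}(j+1)^{-2}L\big)^{1-d}\leq CL^{1-d}.
\]
The result follows from \eqref{eq:cover} and Lemma~\ref{lem:decoupling}~a).
\end{proof}

\begin{cor}\label{cor:criterion}
There exists $\ue\in(0,\infty)$ such that the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] $u>\ue$;
\item[(ii)] $\theta_n(u)$ decays exponentially in $n$;
\item[(iii)] $\liminf_{r\to\infty}r^{2d}\theta_r(u)=0$.
\end{itemize}
Moreover, $\ue\geq\max(u_*,\us)$, and $\theta_n(u)\leq e^{-cun}$ for $u\geq C$ and $n\geq C$.
\end{cor}

\begin{proof}
Denote by $b$ the expression in brackets in Proposition~\ref{prop:criterion}. If $b<1$, then taking the largest admissible $k$ gives $\theta_n(u)\leq b^{n/(8L)}$ for all $n\geq4L$.

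Under (iii), $b<1$ for $L=r^2$ and a suitable large $r$. By continuity, this remains true at slightly smaller intensities. Clearly (ii) implies (iii). So (ii) and (iii) are equivalent, and they hold on an open increasing set of intensities.

To see that this set is not empty, cover $Q_0$ by $C$ balls of radius $1/2$. If a line of $\omega$ meets such a ball, then the ball is disjoint from $\VV$. Hence $\theta_d(u)\leq Ce^{-c_0u}$ for some $c_0=c_0(d)>0$. Take $r=d$ and $L=L(d)\geq4d$ with $C_1(d^2/L)^{d-1}\leq c_0/2$. Then $b\leq e^{-c_0u/4}$ for large $u$, which also proves the last claim.

Finally, (ii) implies that $\CC$ is almost surely bounded and that $\EE_u|\CC|<\infty$. Thus $\ue\geq\max(u_*,\us)$, and $u_*>0$ by \cite{TW,HST}.
\end{proof}

\section{One-arm probability: proof of Theorems~\ref{thm:main} and \ref{thm:gap}}\label{sec:main}

Both theorems are consequences of the next proposition.

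\begin{prop}\label{prop:main}
If $\theta_n(u_0)\leq n^{-1+o(1)}$ as $n\to\infty$, then $u_0\geq\ue$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\us=\ue$. Suppose that $\EE_u|\CC|<\infty$, and let $s>1$. Let $\VV^s$ be the set of points at distance more than $s$ from all lines of $\omega$. By scaling, the law of $s^{-1}\VV^s$ under $\PP_u$ is the law of $\VV$ under $\PP_{s^{d-1}u}$. If a path in $\VV^s$ joins $0$ to $\partial B(0,sn)$, then its $(s-1)$-neighborhood lies in $\CC$ and has volume at least $c(d,s)n$. By Markov's inequality,
\[
\PP_{s^{d-1}u}[0\lr\partial B(0,n)]\leq\frac{\EE_u|\CC|}{c(d,s)\,n}.
\]
By \eqref{eq:point} and Proposition~\ref{prop:main}, $s^{d-1}u\geq\ue$. Letting $s\downarrow1$ and $u\downarrow\us$ gives $\us\geq\ue$. With Corollary~\ref{cor:criterion},
\begin{equation}\label{eq:equal}
\us=\ue.
\end{equation}

The upper bounds for large $n$ now follow from Corollary~\ref{cor:criterion}. They extend to all $n\geq1$ with a smaller constant, since $\PP_u[0\in\VV]=e^{-cu}$. For the lower bound, a segment $I$ of length $n\geq1$ satisfies $\mu(\LL(I))\leq Cn$ by \eqref{eq:lines}, so it is vacant with probability at least $e^{-Cun}$.
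\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \eqref{eq:point}, we may replace the one-arm probability by $\theta_n$. Part a) is then Proposition~\ref{prop:main} together with \eqref{eq:equal}.

If b) fails, then $\theta_n(u)\leq n^{-a}$ for some $a\in(u/\us,1)$ and all large $n$. By Lemma~\ref{lem:power}, $\theta_n(u/a)\leq n^{-1}$ for large $n$. Since $u/a<\us$, this contradicts a).

Part c) holds because, by \eqref{eq:equal}, condition (iii) of Corollary~\ref{cor:criterion} fails at $\us$.
\end{proof}

To prove Proposition~\ref{prop:main}, we keep track of the number of cubes reached from $Q_0$.

\begin{defn}
For $r\geq d$, let
\[
N_r=\#\{z\in\ZZ^d~:~Q_0\lr Q_z\text{ in }B(0,r)\}.
\]
We call an intensity $u$ \emph{$D$-thin} if $\PP_u[N_r>r^D]$ decays faster than any power of $r$.
\end{defn}

Since $N_r\leq Cr^d$, every intensity is $(d+1)$-thin. The property is preserved when $u$ or $D$ is increased. The first of the following lemmas lowers $D$, and the second shows that thin clusters do not survive an increase of the intensity.

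\begin{lem}\label{lem:thinning}
Let $1<a<D$. Suppose that $\theta_r(u)=O(r^{-a})$ and that $u$ is $D$-thin. Then every $u'>u$ is $D'$-thin for every $D'>D/a$.
\end{lem}

\begin{lem}\label{lem:tuples}
Let $\lambda>1$ and $1<D<1+\frac{\lambda-1}2$. Suppose that $\theta_r(u)=O(1/r)$ and that $u$ is $D$-thin. Then $\theta_n(\lambda u)$ decays faster than any power of $n$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $u>u_0$ and choose $u_0<u_1<u_2<u$. Set $\lambda=u/u_2$ and $D=1+\frac{\lambda-1}4$, and fix $a$ with $1<a<\min(D,u_1/u_0)$. By Lemma~\ref{lem:power}, $\theta_r(v)=O(r^{-a})$ for all $v\geq u_1$.

Let $D_i=(d+1)a^{-i/2}$, and let $I\geq0$ be the first index with $D_I\leq D$. Choose $u_1=v_0<\dots<v_I\leq u_2$. The intensity $v_0$ is $D_0$-thin. For $i<I$, we have $D_i>a$ and $D_{i+1}>D_i/a$. By Lemma~\ref{lem:thinning} and induction, $v_i$ is $D_i$-thin for all $i\leq I$. In particular, $u_2$ is $D$-thin.

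By Lemma~\ref{lem:tuples}, $\theta_n(u)$ decays faster than any power, so $u>\ue$ by Corollary~\ref{cor:criterion}. As $u>u_0$ is arbitrary, $u_0\geq\ue$.
\end{proof}

The two lemmas are proved in the next two subsections.

\subsection{Proof of Lemma~\ref{lem:thinning}}

In this proof, constants may depend on $d,u,u',a,D,D'$. Let $n$ be large, and set $k=n^{D'}$ and $\gamma=aD'/D-1>0$. Color each cube $Q_z$, $z\in\ZZ^d$, green with probability $1/k$, independently of the other cubes and of $\omega$. We will apply Lemma~\ref{lem:osss}, with $G$ the coloring, to
\[
E=\{N_n>k\},\qquad F=\{Q_0\lr Q_z\text{ in }B(0,n)\text{ for some green cube }Q_z\}.
\]

\begin{itemize}
\item[I)] Let $M$ be the $\PP_u$-probability that $Q_0$ is green or is joined to a green cube by a vacant path. We claim that
\begin{equation}\label{eq:M}
M\leq Cn^{-1-\gamma}.
\end{equation}
Let $r_j=2^jd$, and let $J$ be the first index with $r_J\geq k^{1/D}$. If $A(0,r_j)$ fails, then exactly $N_{r_j}$ cubes are joined to $Q_0$. Decomposing according to the first such $j$,
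\[
M\leq\frac1k\Big(1+\EE_u[N_{r_0}]+\sum_{j=1}^J\EE_u\big[N_{r_j}1_{A(0,r_{j-1})}\big]\Big)+\theta_{r_J}(u).
\]
By the two assumptions of the lemma,
\[
\EE_u\big[N_{r_j}1_{A(0,r_{j-1})}\big]\leq r_j^D\,\theta_{r_{j-1}}(u)+Cr_j^d\,\PP_u[N_{r_j}>r_j^D]\leq Cr_j^{D-a}.
\]
Since $D>a$, we get $M\leq Ck^{-1}r_J^{D-a}+Cr_J^{-a}\leq Ck^{-a/D}$, which is \eqref{eq:M}. By monotonicity, the corresponding probability under $\PP_v$ is at most $M$ for all $v\geq u$.

\item[II)] We describe an algorithm which determines $F$. Let $Z$ be the set of $z\in\ZZ^d$ such that $Q_z$ meets $B(0,n)$, and let $K=\bigcup_{z\in Z}Q_z$. In this step we only consider cubes indexed by $Z$. The cells are the atoms of the partition of $\LL(K)$ generated by the sets $\LL(Q_z)$, $z\in Z$. To \emph{inspect} $Q_z$ means to reveal all cells in $\LL(Q_z)$ which are not yet revealed. This determines $\VV\cap Q_z$.

First inspect all green cubes. At any later stage, let $S$ be the union of the inspected cubes and $T$ the union of the other cubes. Let $W$ be the set of points joined to a green cube by a vacant path in $S\cap B(0,n)$; it is determined by the revealed cells. If some uninspected cube meets $W$, inspect the first such cube in a fixed order. Otherwise stop.

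When the algorithm stops, $W\cap T=\emptyset$. The sets $S$ and $T$ are closed and cover $B(0,n)$. If a vacant path in $B(0,n)$ started in a green cube were to meet $T$, its first point in $T$ would belong to $W$. So all such paths stay in $S$, and $F=\{W\cap Q_0\neq\emptyset\}$ is determined.

A cube is inspected only if it is green or is joined to a green cube. By translation invariance, this has $\PP_v$-probability at most $M$ for $v\geq u$. A line is within distance one of at most $Cn$ cubes indexed by $Z$, so a cell lies in at most $Cn$ of the sets $\LL(Q_z)$. Hence each cell is revealed with probability at most
\begin{equation}\label{eq:reveal}
\delta=CnM\leq Cn^{-\gamma}.
\end{equation}

\item[III)] Let $v\in[u,u']$. Given $\omega\in E$, the event $F$ has probability at least $1-(1-1/k)^k\geq1-e^{-1}$. On the other hand, $\PP_v[F]\leq M\leq1/8$ for large $n$. By Lemma~\ref{lem:osss} and \eqref{eq:reveal},
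\[
\tfrac12\,\PP_v[E]\leq\PP_v[E\cap F]-\PP_v[E]\PP_v[F]\leq-Cn^{-\gamma}\frac{\mathrm d}{\mathrm dv}\PP_v[E].
\]
Integrating over $[u,u']$ gives $\PP_{u'}[N_n>n^{D'}]\leq\exp\{-cn^\gamma\}$.\qed
\end{itemize}

\begin{rem}\label{rem:limit}
The factor $n$ in \eqref{eq:reveal} is the length of a line in $B(0,n)$, and it is the reason why we need $a>1$. If $\theta_n$ decays more slowly than $1/n$, the exploration may reveal almost every line. This is why we do not reach all $u>u_*$, where one only knows that $\theta_n\to0$.
\end{rem}

\subsection{Proof of Lemma~\ref{lem:tuples}}

Fix an integer $m\geq1$. Constants may depend on $d,u,\lambda,D,m$, and $n$ is large. For $1\leq i\leq m$, consider the shells
\[
S_i=\Big\{z\in\ZZ^d~:~\frac{2i-1}{2m}\,n\leq|z|\leq\frac{2i}{2m}\,n\Big\}.
\]
For $\mathbf z=(z_1,\dots,z_m)\in S_1\times\dots\times S_m$, define the decreasing local event
\[
E_{\mathbf z}=\bigcap_{i=1}^m\{Q_0\lr Q_{z_i}\text{ in }B(0,n)\}.
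\]
A path in $B(0,n)$ from $Q_0$ to $\partial B(0,n)$ meets at least $cn$ cubes with centers in each shell. So on $A(0,n)$ at least $cn^m$ of the events $E_{\mathbf z}$ occur. By Lemma~\ref{lem:power},
\begin{equation}\label{eq:tuples}
cn^m\,\theta_n(\lambda u)\leq\sum_{\mathbf z}\PP_{\lambda u}[E_{\mathbf z}]\leq\max_{\mathbf z}\PP_u[E_{\mathbf z}]^{\lambda-1}\cdot\sum_{\mathbf z}\PP_u[E_{\mathbf z}].
\end{equation}
Since $u$ is $D$-thin and $N_n\leq Cn^d$,
\[
\sum_{\mathbf z}\PP_u[E_{\mathbf z}]\leq\EE_u[N_n^m]\leq Cn^{Dm}.
\]
The points $0,z_1,\dots,z_m$ are at mutual distances at least $n/(2m)$. Hence $E_{\mathbf z}\subset\bigcap_iA(z_i,\sqrt n)$, and Lemma~\ref{lem:decoupling}~a) with $r=\sqrt n$ gives
\[
\PP_u[E_{\mathbf z}]\leq C\,\theta_{\sqrt n}(u)^m\leq Cn^{-m/2}.
\]
Inserting both bounds in \eqref{eq:tuples},
\[
\theta_n(\lambda u)\leq Cn^{-m\left(1+\frac{\lambda-1}2-D\right)}.
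\]
The expression in brackets is positive, and $m$ is arbitrary.\qed

\section{Crossings of annuli: proof of Theorem~\ref{thm:annulus}}\label{sec:annulus}

We pick a large constant number of points on a long path. We then look for a scale at which many of them are close to a common line, while at a slightly finer scale no three of these are. The first property makes their positions cheap to specify, and the second allows us to use Lemma~\ref{lem:decoupling}~b). If there is no such scale, then the points are collinear to within $\sqrt n$, and Lemma~\ref{lem:decoupling}~a) applies.

Fix integers $T\geq4$ and $m\geq3$, and set
\[
M=m^{2T+1},\qquad r_t=\sqrt d\;n^{1-\frac t{2T}}\quad(0\leq t\leq T+2).
\]
In this section, constants may depend on $d,u,T,m$. Consider points $x_1,\dots,x_M\in[-n,n]^d$ such that the first coordinate of $x_i$ is $in/M$. We call $I\subset\{1,\dots,M\}$ \emph{$r$-aligned} if there is an affine map $\phi:\RR\to\RR^d$ with $|x_i-\phi(i)|\leq r$ for all $i\in I$. For $i\neq j$, let $\phi_{ij}$ be the affine map with $\phi_{ij}(i)=x_i$ and $\phi_{ij}(j)=x_j$.

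\begin{lem}\label{lem:aligned}
For $n\geq C$ and any such points, there exist $t\in\{0,\dots,T\}$ and an $r_t$-aligned set $J$ with $m$ elements such that either $t=T$, or no line passes within distance $5r_{t+2}$ of three of the points $x_i$, $i\in J$.
\end{lem}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
For large $r$, the probability in \eqref{eq:annulus} is at most $Cr^d\theta_{r/2}(u)$. So \eqref{eq:annulus} holds for $u>\us$.

Conversely, assume \eqref{eq:annulus}. Fix $T\geq\max(4,16d/\epsilon)$ and $m\geq3$, and let $n$ be large. Let $H$ be the event that a vacant path in $[-n,n]^d$ joins $Q_0$ to the face on which the first coordinate equals $n$. By symmetry, $\theta_{\sqrt d\,n}(u)\leq2d\,\PP_u[H]$.

On $H$, the path contains points $x_1,\dots,x_M$ as above. Take $t$ and $J$ from Lemma~\ref{lem:aligned}, and put $\rho=r_{t+2}$, so that $n^{1/4}\leq\rho\leq n/10$. For $i\in J$, let $y_i$ be a point of $d^{-1/2}\rho\,\ZZ^d$ nearest to $x_i$. Then $|y_i-x_i|\leq\rho/2$. As the path has diameter at least $n-1$, all the events
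\[
E_i=\{B(y_i,\rho)\lr\partial B(y_i,2\rho)\},\qquad i\in J,
\]
occur. We take a union bound over the triples $(t,J,(y_i)_{i\in J})$ which can arise in this way.

There are at most $C$ choices of $(t,J)$. For the two smallest indices $i,j\in J$, there are at most $Cn^{2d}$ choices of $(y_i,y_j)$. Let $\phi$ be an affine map showing that $J$ is $r_t$-aligned. The affine map $\phi-\phi_{ij}$ has norm at most $r_t$ at $i$ and $j$, hence at most $Cr_t$ on $[1,M]$. So for every other $k\in J$, the point $y_k$ lies within distance $Cr_t$ of a point determined by $y_i$ and $y_j$. This leaves $C(r_t/\rho)^d=Cn^{d/T}$ choices for $y_k$. In total there are at most $Cn^{2d+dm/T}$ triples.

Fix one of them. The event $E_i$ is decreasing and local in $B(y_i,2\rho)$, and $\PP_u[E_i]\leq n^{-\epsilon/4}$. A line in $\LL(B(y_i,2\rho))$ passes within distance $5\rho$ of $x_i$. Thus, if $t<T$, Lemma~\ref{lem:decoupling}~b) applies. If $t=T$, then $\rho^2\leq dn$ and the points $y_i$ are at mutual distances at least $n/(2M)$, so the exponential factor in Lemma~\ref{lem:decoupling}~a) is bounded. In both cases,
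\[
\PP_u\Big[\bigcap_{i\in J}E_i\Big]\leq Cn^{-\epsilon m/8}.
\]
By the choice of $T$, $\PP_u[H]\leq Cn^{2d-\epsilon m/16}$. Since $m$ is arbitrary, $\theta_n(u)$ decays faster than any power. By Corollary~\ref{cor:criterion} and \eqref{eq:equal}, $u>\us$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aligned}]
Let $m_t=m^{2(T-t)+1}$. Let $t\leq T$ be the largest index for which there is an $r_t$-aligned set $I$ with $m_t$ elements. It exists, since $\{1,\dots,M\}$ is $r_0$-aligned with $\phi=0$. If $t=T$, take $J=I$.

Suppose that $t<T$. For $i\neq j$, the set
\[
I_{ij}=\{k~:~|x_k-\phi_{ij}(k)|\leq r_{t+1}\}
\]
contains $i$ and $j$ and is $r_{t+1}$-aligned. By the maximality of $t$, it has fewer than $m_t/m^2$ elements. Start with any two elements of $I$. Add further elements of $I$ one at a time, each outside $I_{ij}$ for all pairs $i,j$ chosen earlier. Since there are fewer than $m^2$ such pairs, we can continue until we have a set $J$ with $m$ elements. It is $r_t$-aligned.

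Suppose that a line contains points $w_i,w_j,w_k$ within distance $5r_{t+2}$ of $x_i,x_j,x_k$, where $i,j,k\in J$ are distinct and $k$ was chosen last. Write $w_k=w_i+s(w_j-w_i)$. Comparing first coordinates, for large $n$,
\[
\Big|s-\frac{k-i}{j-i}\Big|\leq\frac{Cr_{t+2}}n.
\]
Since $|w_j-w_i|\leq Cn$, it follows that $|x_k-\phi_{ij}(k)|\leq Cr_{t+2}\leq r_{t+1}$. Thus $k\in I_{ij}$, contrary to the construction.
\end{proof}

\section{Tail of the cluster size: proof of Theorem~\ref{thm:volume}}\label{sec:volume}

Fix $u>\us$. Constants may depend on $d$ and $u$, and we may assume that $k$ is a large integer. By \eqref{eq:lines}, the ball of volume $k$ centered at $0$ is vacant with probability at least $\exp\{-Ck^{(d-1)/d}\}$. This is the lower bound.

For the upper bound, let $\Lambda=\ZZ^d\cap B(0,2k)$. Since $\theta_r(u)$ decays exponentially, there is a constant $C_2$ such that $r=C_2\log k$ satisfies $\#\Lambda\cdot\theta_r(u)\leq k^{-2}$.

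Suppose that $|\CC|\geq k$ and $\CC\subset B(0,k)$. Then there is a set $Z\subset\Lambda$ of $k$ sites whose cubes meet $\CC$. As $\CC$ has diameter at least $ck^{1/d}$, the event $A(z,r)$ occurs for all $z\in Z$. The $j$th nearest site of $Z$ to a given $z\in Z$ is at distance at least $cj^{1/d}$ from it, so
\[
\sum_{z'\in Z\setminus\{z\}}|z-z'|^{1-d}\leq Ck^{1/d}.
\]
Let $2\leq s\leq k$. By averaging over the $s$-element subsets of $Z$, one of them, say $Y$, satisfies
\begin{equation}\label{eq:energy}
\sum_{z,z'\in Y,\ z\neq z'}|z-z'|^{1-d}\leq\frac{s(s-1)}{k(k-1)}\cdot Ck^{1+\frac1d}\leq Cs^2k^{-\frac{d-1}d}.
\end{equation}
We sum over all $s$-element sets $Y\subset\Lambda$ satisfying \eqref{eq:energy}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:decoupling}~a),
\[
\PP_u[|\CC|\geq k]\leq e^{-ck}+k^{-2s}\exp\Big\{C_3(\log k)^{2d-2}s^2k^{-\frac{d-1}d}\Big\}
\]
for some constant $C_3$. With $s=\lfloor C_3^{-1}k^{(d-1)/d}(\log k)^{3-2d}\rfloor$, the last term is at most $k^{-s}$, and the theorem follows.\qed

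\section{Open problems}

\begin{itemize}\itemsep0pt
\item Is $\us=u_*$? By Theorem~\ref{thm:gap}, it would suffice to prove that the one-arm probability is at most $n^{-1+o(1)}$ for every $u>u_*$.
\item Can \eqref{eq:annulus} be replaced by the convergence of the crossing probability to zero, with no rate?
\item Can the logarithmic factor in Theorem~\ref{thm:volume} be removed?
\end{itemize}

\end{document}
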